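# Proof of dimensional reduction for the driven random field $O(N)$ model at large velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimensional reduction conjecture identifies a snapshot of a driven disordered system with a space-time trajectory of the pure system in one dimension less. Its most direct support so far is that trained neural networks fail to tell the two apart. We prove a quantitative form of the conjecture for the driven random field $O(N)$ model with quartic coupling $g$, a lattice in the transverse directions, and velocity $v>\sqrt{2g}$. The steady state is unique and statistically invariant under reversal of the flow. It differs from an equilibrium trajectory by $O(v^{-2})$ per site, in relative entropy and mean square distance, at every effective temperature. This bounds the accuracy of every Lipschitz classifier, and it gives a Berezinskii–Kosterlitz–Thouless transition in three dimensions when $v$ grows with the system size. At fixed $v$, we prove that transverse correlations in three dimensions decay at least as a power law.

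## I. Introduction

Little can be proved about nonequilibrium steady states, because their probability distribution is usually unknown. Systems driven through quenched disorder offer an opening. To the moving system, the disorder looks like a noise whose temperature falls with the velocity [1], and the moving phases can be more ordered than the static ones [2].

Haga turned this analogy into a conjecture [3, 4]: *at zero temperature, a frozen configuration of a $D$-dimensional driven random field system has the statistics of a thermal history of the pure system in $D-1$ dimensions.* It is a nonequilibrium relative of the Parisi–Sourlas reduction [5]. It predicts a Berezinskii–Kosterlitz–Thouless (BKT) transition in the three-dimensional (3D) driven random field XY model. The evidence consists of spin-wave and renormalization group calculations, simulations, and the machine learning test of Ref. [6]. We know of no earlier proof for the nonlinear model.

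The closest analytical work is the path integral argument of Ref. [4]. It assumes that the steady state is unique, and it discards the elastic term along the flow. This term is a singular perturbation. With it, the field depends on the disorder downstream, so the theory of Langevin equations does not apply.

Here we keep the longitudinal term and prove the reduction with error bounds. The main observation is that the exact law of the snapshot is invariant under reversal of the flow, up to boundary factors. No estimate of the relaxation time of the pure model is needed, so the results also hold at criticality.

Section II defines the model and states the results. Section III constructs the steady state and derives its reflection symmetry. Section IV proves the dimensional reduction. Section V derives exact relations at finite velocity, and Sec. VI uses them to bound correlations in three dimensions. Section VII concludes. Appendices A–C contain the supporting estimates.

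## II. Model and dimensional reduction

### A. Model

We study the field theory of Ref. [6], Eq. (6), without thermal noise. The coordinate $x$ along the flow is continuous. The $d=D-1$ transverse directions form a periodic lattice of side $L\ge3$. A cross-section is a vector $\phi=(\phi_i)\in\mathbb R^n$, where $\phi_i\in\mathbb R^N$ and $n=NL^d$. The index $\alpha$ labels its $n$ components. The pure Hamiltonian is

$$H(\phi)=\frac12\sum_{\langle ij\rangle}|\phi_i-\phi_j|^2+\frac g8\sum_i(|\phi_i|^2-1)^2 .\tag{1}$$

Its Hessian satisfies $\nabla^2H\ge-g/2$. The dynamics in the physical time $\tau$ is

$$\partial_\tau\phi+v\partial_x\phi=\partial_x^2\phi-\nabla H(\phi)+h,\tag{2}$$

where $h$ is Gaussian with $\langle h_\alpha(x)h_\beta(x')\rangle=\Delta^2\delta_{\alpha\beta}\delta(x-x')$.

Put $t=x/v$, $\varepsilon=v^{-2}$ and $T=\Delta^2/2v$, and let a prime denote $\partial_t$. A steady state obeys

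$$\phi'-\varepsilon\phi''+\nabla H(\phi)=\xi ,\tag{3}$$

where $\xi$ is white noise of strength $2T$. The conjecture compares it with the Langevin equation

$$X'=-\nabla H(X)+\xi ,\tag{4}$$

started from the Gibbs measure $\pi\propto e^{-H/T}$. We call the law of this equilibrium trajectory $\nu_{\rm eq}$.

We solve Eq. (3) in a channel $0\le t\le\ell$ with boundary conditions of Danckwerts type [7]:

$$\phi(0)-\varepsilon\phi'(0)=a,\qquad \phi'(\ell)=p .\tag{5}$$

The inlet value $a$ is independent of $\xi$ and has finite moments. It may be a fixed configuration. The natural outlet value is $p=0$. In the proofs we take $p$ to be an independent centered Gaussian vector of covariance $T/\varepsilon$. This choice has no effect as $\ell\to\infty$.

Throughout, we assume $v^2>2g$ and set

$$m=(1-2g/v^2)^{-1/2}.\tag{6}$$

Unless stated otherwise, constants $C,c>0$ depend only on $d,N,g,T$ and an upper bound on $m$. Thus $v$ is increased at fixed $T$. We write $S(\cdot|\cdot)$ for relative entropy.

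### B. Results

**Theorem 1.**

(a) For every realization of the disorder, Eqs. (3) and (5) have a unique solution. It attracts all solutions of Eq. (2) with these boundary conditions, at rate at least $v^2/4-g/2$. As $\ell\to\infty$, it converges in mean square to a solution on the half-line.

(b) As $u\to\infty$, the law of $(\phi(u+t))_{t\ge0}$ converges in total variation to a stationary ergodic law $\nu$, which does not depend on the inlet.

(c) The law $\nu$, extended to all real $t$, is invariant under $t\to-t$.

We call $\nu$ the snapshot ensemble. Averages in the following statements refer to it.

**Theorem 2.** The snapshot can be coupled to a solution $X$ of Eq. (4), with initial value independent of its noise, so that for all $t\ge0$

$$\frac{S(\mathrm{law}\,X\,|\,\nu_{\rm eq})}{L^d}\le\frac C{v^2},\qquad \frac{\langle|\phi(t)-X(t)|^2\rangle}{L^d}\le\frac{Ce^{2gt}}{v^2}.\tag{7}$$

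**Corollary 1.** Suppose a classifier reads $K$ cross-sections in $0\le t\le t_0$ and outputs a probability with Lipschitz constant $\lambda$. On samples drawn with equal probability from $\nu$ and $\nu_{\rm eq}$, its expected accuracy is at most

$$\frac12+C\left(1+\lambda\sqrt K\,e^{gt_0}\right)\frac{L^{d/2}}v .\tag{8}$$

This holds for any architecture and any amount of training. If the data carry Gaussian readout noise of standard deviation $s_0$, it holds for every classifier with $\lambda=1/s_0$.

**Corollary 2.** Let $D=3$ and $N=2$, and let $L\to\infty$ with $v\ge L^3$. At every $T$, the sum $\chi_L=\sum_r\langle\phi_0\cdot\phi_r\rangle$ over a cross-section stays bounded if and only if it does so in the pure 2D model. In particular, for $g>8$ it diverges at small $\Delta^2/2v$ and stays bounded at large $\Delta^2/2v$.

The next two theorems hold at fixed $v$, uniformly in $L$.

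**Theorem 3.** For every polynomial $A$ of a cross-section,

$$\big|\langle A\,\partial_\alpha H\rangle-T\langle\partial_\alpha A\rangle\big|\le Cv^{-2}\langle|\nabla A|^2\rangle^{1/2}.\tag{9}$$

The left side vanishes for the Gibbs measure. The order $v^{-2}$ is optimal, since

$$\langle\phi_\alpha\partial_\alpha H\rangle=T-2v^{-2}\langle(\partial_\alpha H)^2\rangle+O(v^{-4}),\tag{10}$$

and $\langle(\partial_\alpha H)^2\rangle\ge c$ for large $v$.

**Theorem 4.** Let $D=3$ and $N\ge2$, and define

$$\eta_*=\frac{\Delta^2}{4\pi v}\,\frac1{\rho\,(1+32m/v^2)},\qquad \rho=\frac{1+\sqrt{1+8NmT/g}}2 .\tag{11}$$

For every $\eta<\eta_*$ there is a constant $C_\eta$, independent of $L$, such that $|\langle\phi_0\cdot\phi_r\rangle|\le C_\eta|r|^{-\eta}$ within a cross-section.

For small $T$ and large $v$, $\eta_*$ is asymptotic to the XY spin-wave exponent $\Delta^2/4\pi v$ of Refs. [3, 6].

## III. Reflection symmetry of the steady state

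### A. Existence and uniqueness

Let $V(t)$ be a locally bounded matrix function on $\mathbb R$ with $y\cdot Vy\ge-(g/2)|y|^2$. Define

$$\mathcal L=-\varepsilon\partial_t^2+(4\varepsilon)^{-1}+V .$$

If $\mathcal Ly=f$, Kato's inequality $|y|''\ge y\cdot y''/|y|$ gives

$$-\varepsilon|y|''+\left(\frac1{4\varepsilon}-\frac g2\right)|y|\le|f|.$$

By comparison with the scalar equation, bounded solutions are unique, and the Green function $\Gamma$ of $\mathcal L$ satisfies

$$\|\Gamma(t,s)\|\le m\,e^{-|t-s|/2m\varepsilon}.\tag{12}$$

For symmetric $V$, the operator $\mathcal L$ is positive and $\Gamma(t,s)^{\mathsf T}=\Gamma(s,t)$. For $V=0$, the Green function is $\Gamma_0(t,s)=e^{-|t-s|/2\varepsilon}$.

The linearized operator $\partial_t-\varepsilon\partial_t^2+V$ is conjugate to $\mathcal L$. Its Green function is

$$G(t,s)=e^{(t-s)/2\varepsilon}\,\Gamma(t,s).$$

Let $y$ be the difference of two steady states whose data differ by $\delta a$, $\delta p$ and a continuous $\delta\xi$. It solves the linearized equation, with $V$ the Hessian averaged over the segment between the two states. Continue $y$ as $y(0)e^{t/\varepsilon}$ for $t<0$ and as a constant for $t>\ell$, with $V=0$ in both regions. Then $e^{-t/2\varepsilon}y$ is bounded, so

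$$y(t)=\int_0^\ell G(t,s)\,\delta\xi(s)\,ds+G(t,0)\,\delta a+\varepsilon G(t,\ell)\,\delta p .\tag{13}$$

This proves uniqueness.

For existence, let $z$ solve the linear problem with $H=0$. The coercive functional

$$\frac12|y(0)|^2+\int_0^\ell e^{-t/\varepsilon}\left[\frac\varepsilon2|y'|^2+H(z+y)\right]dt$$

has a minimizer $y$, and $z+y$ solves Eqs. (3) and (5). This is the weighted energy-dissipation functional of Ref. [8].

If $y$ is the deviation of a time-dependent solution from the steady state, then $w=e^{-t/2\varepsilon}y$ obeys $\partial_\tau w=-\mathcal Lw$. The boundary conditions are $w'=w/2\varepsilon$ at the inlet and $w'=-w/2\varepsilon$ at the outlet, and both are dissipative. Hence the $L^2$ norm of $w$ decays at rate at least $1/4\varepsilon-g/2$.

Integrating Eq. (3) from the outlet gives

$$\phi'(t)=e^{(t-\ell)/\varepsilon}p+\frac1\varepsilon\int_t^\ell e^{(t-s)/\varepsilon}\left[\xi(s)-\nabla H(\phi(s))\right]ds .\tag{14}$$

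Appendix A shows that, for $a\sim\pi$ and uniformly in $L$, $\ell$ and $t$,

$$\langle|\phi_i(t)|^k\rangle+\varepsilon^{k/2}\langle|\phi_i'(t)|^k\rangle\le C_k .\tag{15}$$

For other inlets the same bound holds with constants that depend on $L$ and the inlet.

A solution in a longer channel restricts to a solution on $[0,\ell]$ with a different $p$. By Eqs. (12), (13) and (15), the two differ at $t$ by $O(e^{-(\ell-t)/2\varepsilon})$ in every moment. The limit $\ell\to\infty$ therefore exists, and Theorem 1(a) follows.

### B. Law of the snapshot

First take $H=0$, and give $a$ the Lebesgue measure. By Eq. (14), $\phi'$ is a stationary Ornstein–Uhlenbeck process, and $\phi(0)$ has the Lebesgue measure independently of it. Call this path measure $Q$. It is invariant under $t\to\ell-t$, and under it $(\phi,\phi')$ is a Markov process.

To restore $H$, we use the Ramer–Kusuoka theorem [9], as Nualart and Pardoux did for a scalar second-order equation [10]. Let $\xi_0\mapsto\xi_0+U(\xi_0)$ be a bijection of Wiener space. Assume that $U$ is continuously differentiable in Cameron–Martin directions, with trace-class derivative $U^{(1)}$, and that $1+U^{(1)}$ is invertible. Then the preimage of white noise has density

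$$|\det(1+U^{(1)})|\exp\left[-\frac1{2T}\int U\cdot\xi_0-\frac1{4T}\int|U|^2\right]$$

with respect to white noise. For $U$ that is $C^1$ in $t$, the first integral is defined pathwise.

At fixed $a$ and $p$, take $\xi_0=\phi'-\varepsilon\phi''$ and $U=\nabla H(\phi)$. Bijectivity was proved in Sec. III A. The derivative is conjugate to $V\Gamma_0$, where from now on $V(t)=\nabla^2H(\phi(t))$ in the channel and $V=0$ outside. This operator is trace class. Since $\|\Gamma_0\|\le4\varepsilon$ on $L^2$ and $2g\varepsilon<1$, the determinant $\mathcal D=\det(1+V\Gamma_0)$ is positive.

Integrating $\int U\cdot\xi_0$ by parts, we find that the steady state with inlet density $f$ has law

$$dP=f(a)\,\mathcal D\,\exp\left\{-\frac{\big[H-\varepsilon\nabla H\cdot\phi'\big]_0^\ell}{2T}-\int_0^\ell\frac{|\nabla H|^2+2\varepsilon\,\phi'\cdot V\phi'}{4T}\,dt\right\}dQ .\tag{16}$$

Inlet laws without a density are covered by conditioning on $a$.

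Every factor in Eq. (16) is invariant under reflection, except $f(a)$ and the term $[H]_0^\ell$. Reflection replaces $a$ by $b=\phi(\ell)+\varepsilon\phi'(\ell)$. Take $f=\pi$, and let $\tilde P$ be the law of the reflected path. We obtain a relation of Crooks type [11]:

$$T\log\frac{dP}{d\tilde P}=\big[H(\phi(0))-H(a)\big]+\big[H(b)-H(\phi(\ell))\big].\tag{17}$$

### C. Entropy bound

We claim that, uniformly in $\ell$,

$$S(P|\tilde P)\le C\varepsilon L^d .\tag{18}$$

In each bracket of Eq. (17), the two arguments differ by $\varepsilon\phi'$. By Eq. (15), the second-order Taylor remainders have mean $O(\varepsilon L^d)$. Two first-order terms remain.

The inlet term is $\varepsilon\langle\nabla H(a)\cdot\phi'(0)\rangle$. In Eq. (14), $p$ and $\xi$ are centered and independent of $a$, so only the term with $\nabla H$ contributes. The result is $O(\varepsilon L^d)$.

The outlet term is $\varepsilon\langle\nabla H(\phi(\ell))\cdot p\rangle$. Let $\phi^\circ$ be the solution with $p=0$. It is independent of $p$, so we may subtract $\nabla H(\phi^\circ(\ell))$. Equation (13) gives $|\phi(\ell)-\phi^\circ(\ell)|\le m\varepsilon|p|$. With $\bar V$ the Hessian averaged between these two points, the term is at most

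$$m\varepsilon^2\langle|p|\,|\bar Vp|\rangle\le C\varepsilon L^d .$$

This proves Eq. (18).

Appendix B proves Theorem 1(b). It also shows that the half-line law and $\nu$ agree on tail events. To prove (c), let $F$ be a bounded Lipschitz function of finitely many cross-sections, and let $\tilde F$ be its reflection. As $\ell\to\infty$, the average of the translates of $F$ along the channel tends in probability to $\nu(F)$ under $P$. It tends to $\nu(\tilde F)$ under $\tilde P$. If these limits differed, $S(P|\tilde P)$ would diverge, contradicting Eq. (18). Thus $\nu$ is reflection invariant. ∎

Since we may choose the inlet $\pi$, the law $\nu$ is also invariant under $O(N)$ and under transverse translations.

## IV. Proof of dimensional reduction

Let $\phi$ be the half-line solution with inlet $\pi$. Using the same $a$ and $\xi$, solve also the problem on $[0,\ell]$ with Gaussian $p$, and form its outlet variable $b$. This variable has three properties.

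First, $b$ is independent of the disorder beyond $\ell$.

Second, $b$ has law $\pi$ under $\tilde P$. Relative entropy decreases under maps, so Eq. (18) gives $S(\mathrm{law}\,b\,|\,\pi)\le C\varepsilon L^d$.

Third, put $a(t)=\phi(t)-\varepsilon\phi'(t)$. Equation (13) gives

$$|a(\ell)-b|\le(m+1)\,\varepsilon\,\big(|\phi'(\ell)|+|p|\big).$$

Now solve Eq. (4) with $X(0)=b$ and noise $\xi(\ell+t)$. By the first two properties, $X$ is a Langevin trajectory that satisfies the first bound in Eq. (7).

Equation (3) reads $a'=\xi-\nabla H(\phi)$. Since $\nabla^2H\ge-g/2$, Gronwall's inequality gives

$$|a(\ell+t)-X(t)|\le e^{gt/2}\left[|a(\ell)-b|+\int_\ell^{\ell+t}|\nabla H(a(s))-\nabla H(\phi(s))|\,ds\right].$$

By Eq. (15), each of $|a(\ell)-b|$, $|a(s)-\phi(s)|$ and the integrand has mean square at most $C\varepsilon L^d$. This proves the second bound in Eq. (7) for $\phi(\ell+t)$.

Finally, let $\ell\to\infty$ along a subsequence for which the joint laws converge. Both bounds survive by lower semicontinuity, and Theorem 2 follows. ∎

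For Corollary 1, replace $\phi$ by $X$ using the Lipschitz constant. Then replace the law of $X$ by $\nu_{\rm eq}$ using Pinsker's inequality. ∎

For Corollary 2, we use the Hellinger distance bound

$$|\mu(F)-\pi(F)|^2\le2\left[\mu(F^2)+\pi(F^2)\right]S(\mu|\pi).$$

Take $\mu=\mathrm{law}\,X(0)$, which inherits the moment bounds of $b$. Together with Eq. (7), this gives

$$\sup_r\big|\langle\phi_0\cdot\phi_r\rangle_\nu-\langle\phi_0\cdot\phi_r\rangle_\pi\big|\le CL^{d/2}/v .\tag{19}$$

For $d=2$, the two sums $\chi_L$ therefore differ by at most $CL^3/v$. It remains to recall the behavior of the pure model.

At large $T$, rescaling $\phi$ by $T^{1/4}$ makes the coupling $T^{-1/2}$. The high-temperature expansion then bounds $\chi_L$.

At small $T$, we use Wells's inequality [12]. Suppose that all the integrals $\int(|\phi|+a_0)^k(|\phi|-a_0)^l$, with integers $k,l\ge0$, are nonnegative under the single-site weight. Then $\langle\phi_0\cdot\phi_r\rangle_\pi$ is at least $a_0^2$ times the XY correlation at inverse temperature $a_0^2/T$. The hypothesis holds when $2a_0$ is a median of $|\phi|$.

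Our single-site weight is $\exp\{-[2|\phi|^2+\frac g8(|\phi|^2-1)^2]/T\}$. For $g>8$, its median tends to $(1-8/g)^{1/2}$ as $T\to0$, so $a_0^2/T\to\infty$. At low temperature, the infinite-volume XY correlation with free boundary conditions is at least $1/(8|r|)$ [13]. Ginibre's inequality [14] bounds the torus correlation below by that of any free box it contains. Hence $\chi_L\to\infty$. ∎

## V. Exact relations at finite velocity

Let $A$ be a $C^1$ function of $\phi(0)$ with polynomially bounded gradient. Define $\Theta=\Gamma(0,0)$. This symmetric matrix depends on the snapshot and satisfies $0\le\Theta\le m$.

For an antisymmetric $n\times n$ matrix $\Omega$, set

$$D_\Omega=(\Omega\phi)\cdot\nabla,\qquad B=D_\Omega H,\qquad Y=\int_0^\infty G(0,s)\,\nabla B(\phi(s))\,ds .$$

**Proposition.** In the snapshot ensemble,

$$\langle A\,\nabla H\rangle=T\langle\Theta\nabla A\rangle,\tag{20}$$

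$$\langle AB\rangle=T\langle D_\Omega A-2\,\nabla A\cdot Y\rangle .\tag{21}$$

Equation (20) is the Gibbs integration by parts formula, with the temperature replaced by the matrix $T\Theta$. Equation (21) corrects the local Ward identity of Ref. [15] by a term that will turn out to be local.

The proof uses two changes of the disorder. We perform them in the middle of a finite channel and then let its length diverge. By Eq. (12) and uniqueness, $\Gamma$ depends continuously on $V$ under locally uniform convergence. Equation (15) gives uniform integrability. The resulting identities therefore hold under $\nu$.

*Proof of Eq. (20).* Define

$$\mathcal C(s)=\langle A\,\phi(s)\rangle,\qquad k(s)=\langle A\,\nabla H(\phi(s))\rangle,\qquad \gamma(s)=\langle\Gamma(s,0)\nabla A\rangle .$$

Gaussian integration by parts and Eq. (13) give $\langle A\,\xi(s)\rangle=2Te^{-s/2\varepsilon}\gamma(s)$ as distributions in $s$. Inserting Eq. (3), we get

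$$\mathcal C'-\varepsilon\mathcal C''+k=2Te^{-s/2\varepsilon}\gamma .$$

By Theorem 1(c), the continuous functions $\mathcal C$, $k$ and $\gamma$ are even. The odd and even parts of this equation are therefore

$$\mathcal C'=-2T\sinh(s/2\varepsilon)\,\gamma,\qquad k-\varepsilon\mathcal C''=2T\cosh(s/2\varepsilon)\,\gamma .\tag{22}$$

The first is an exact fluctuation-dissipation relation at temperature $T=\Delta^2/2v$. It gives $\varepsilon\mathcal C''(0)=-T\gamma(0)$. The second then gives $k(0)=T\gamma(0)$, which is Eq. (20).

*Proof of Eq. (21).* Let $\chi(s)$ be smooth with compact support in $s>0$. The rotation $\xi\to e^{\lambda\chi\Omega}\xi$ preserves the law of the disorder. The rotated field $e^{\lambda\chi\Omega}\phi$ solves Eq. (3) with the rotated disorder and an extra source $\lambda\zeta+O(\lambda^2)$, where

$$\zeta=\chi\nabla B+(\chi'-\varepsilon\chi'')\,\Omega\phi-2\varepsilon\chi'\,\Omega\phi' .$$

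Here we used $\nabla B=V\Omega\phi-\Omega\nabla H$. The rotation does not change $\phi(0)$, so Eq. (13) implies

$$\Big\langle\nabla A\cdot\int G(0,s)\zeta(s)\,ds\Big\rangle=0 .$$

Introduce

$$\kappa(s)=\langle\nabla A\cdot\Gamma(0,s)\Omega\phi(s)\rangle,\qquad \kappa_1(s)=e^{-s/2\varepsilon}\kappa(s),$$

$$j(s)=\langle\nabla A\cdot G(0,s)\Omega\phi'(s)\rangle .$$

Since $\chi$ is arbitrary, we have for $s>0$

$$\langle\nabla A\cdot G(0,s)\nabla B(\phi(s))\rangle=(\kappa_1+\varepsilon\kappa_1'-2\varepsilon j)' .\tag{23}$$

We integrate this over $s>0$. The left side, $\kappa_1$ and $j$ decay exponentially, so there is no contribution from infinity.

At the origin, reflection gives $j(0)=0$ and shows that $\kappa$ is even. The derivative $\partial_s\Gamma(0,s)$ jumps by $-1/\varepsilon$ at $s=0$. Hence $\kappa'(0^+)=-\langle D_\Omega A\rangle/2\varepsilon$, and we obtain

$$2\langle\nabla A\cdot Y\rangle=\langle D_\Omega A\rangle-\kappa(0).$$

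Finally, apply Eq. (20) to $A\,(\Omega\phi)_\alpha$ and sum over $\alpha$. Since $\mathrm{Tr}\,\Theta\Omega=0$, this gives $\langle AB\rangle=T\kappa(0)$. Equation (21) follows. ∎

*Proof of Theorem 3.* Let $e_\alpha$ be a coordinate vector. The resolvent identity $\Gamma=\Gamma_0-\Gamma V\Gamma_0$ gives

$$|(\Theta-1)e_\alpha|\le m\int e^{-|s|/2\varepsilon}\,|V(s)e_\alpha|\,ds .$$

The vector $Ve_\alpha$ depends on one site only, so the right side has $L^2$ norm $O(\varepsilon)$. Equation (20) now gives Eq. (9).

Next use $\Gamma=\Gamma_0-\Gamma_0V\Gamma_0+\Gamma_0V\Gamma V\Gamma_0$. By stationarity and $\int\Gamma_0(0,s)^2ds=2\varepsilon$,

$$\langle\phi_\alpha\partial_\alpha H\rangle=T\langle\Theta_{\alpha\alpha}\rangle=T-2\varepsilon T\langle V_{\alpha\alpha}\rangle+O(\varepsilon^2).$$

Equation (9) with $A=\partial_\alpha H$ gives $T\langle V_{\alpha\alpha}\rangle=\langle(\partial_\alpha H)^2\rangle+O(\varepsilon)$, which proves Eq. (10). The lower bound follows from $\langle(\partial_\alpha H)^2\rangle\ge\langle\phi_\alpha\partial_\alpha H\rangle^2/\langle\phi_\alpha^2\rangle$. ∎

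## VI. Power-law bound in three dimensions

We now prove Theorem 4. The logarithmic twists below come from the equilibrium argument of McBryan and Spencer [16]. Their complex rotation requires a Gibbs weight, so we iterate Eq. (21) over many scales instead.

Fix a small $\theta>0$ and let $R=|r|$ be large. In this section and Appendix C, constants may depend on all parameters except $L$ and $R$. We call a quantity *negligible* if it is $O(e^{-R^c})$ for some $c>0$.

Around each of the sites $0$ and $r$, place concentric annuli whose outer radius is $e^\theta$ times the inner radius. The inner radii start at $R^\theta$ and increase by factors of $e^{\theta+\theta^2}$. All annuli lie within distance $R/4$ of their center. Their total number is

$$n_R=\frac{2(1-\theta)\log R}{\theta+\theta^2}+O(1).$$

They are at distance at least $cR^\theta$ from one another and from $0$ and $r$.

For annulus $\mu$, let $\psi$ vanish outside it and be linear in the logarithm of the radius across it. In the hole, set $\psi=1$ if the center is $0$, and $\psi=-1$ if the center is $r$. Then

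$$\mathcal E=\sum_{\langle ij\rangle}(\psi_i-\psi_j)^2=2\pi/\theta+o(1).$$

Let $\Omega_\mu$ rotate the first two components of $\phi_j$ at rate $\psi_j$. Write $D_\mu$, $B_\mu$ and $Y_\mu$ for the corresponding objects of Sec. V. With $\Phi_j=\phi_j^1+\mathrm i\phi_j^2$ and $\mathcal O=\Phi_0\bar\Phi_r$, we have

$$B_\mu=\sum_{\langle ij\rangle}(\psi_i-\psi_j)\,\mathrm{Im}(\Phi_i\bar\Phi_j),\qquad D_\mu\mathcal O=\mathrm i\mathcal O,\qquad D_\mu B_{\mu'}=0\quad(\mu'\ne\mu).$$

Define

$$\sigma=\frac{2\pi}\theta(1+\theta)\,\rho\,(1+32m\varepsilon),\qquad \beta=\frac T{T+\sigma},\qquad f_\mu=1-\beta+\frac{\beta B_\mu}{\mathrm iT}.$$

Appendix C establishes two facts.

(i) Let $F$ be a product of $O(\log R)$ factors chosen from $\mathcal O$, $f_{\mu'}$ and $\bar f_{\mu'}$, with $\mu'\neq\mu$. Then $\|F\|_4\le e^{C\log^2R}$, and $\|\nabla F\cdot Y_\mu\|_2$ is negligible.

(ii) The variable $S_\mu=D_\mu B_\mu-2\nabla B_\mu\cdot Y_\mu$ has bounded moments, and it exceeds $\sigma$ with negligible probability.

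First apply Eq. (21) to $A=\mathcal O\prod_{\mu'<\mu}f_{\mu'}$. By (i), $\langle AB_\mu\rangle=\mathrm iT\langle A\rangle$ up to a negligible error. Hence $\langle Af_\mu\rangle=\langle A\rangle$ up to such an error. By induction,

$$\langle\mathcal O\rangle=\Big\langle\mathcal O\prod_\mu f_\mu\Big\rangle+\text{negligible}.\tag{24}$$

Next apply Eq. (21) to $A=FB_\mu$, where $F=\prod_{\mu'<\mu}|f_{\mu'}|^2\ge0$. By (i) and (ii),

$$\langle FB_\mu^2\rangle=T\langle FS_\mu\rangle+\text{negligible}\le T\sigma\langle F\rangle+\text{negligible}.$$

Since $|f_\mu|^2=(1-\beta)^2+\beta^2B_\mu^2/T^2$, it follows that

$$\langle F|f_\mu|^2\rangle\le\frac\sigma{\sigma+T}\langle F\rangle+\text{negligible}.\tag{25}$$

Iterating Eq. (25) and applying the Cauchy–Schwarz inequality to Eq. (24), we obtain

$$|\langle\mathcal O\rangle|\le C(1+T/\sigma)^{-n_R/2}+\text{negligible}.$$

The first term is a power of $R$, whose exponent tends to $-\eta_*$ as $\theta\to0$. By $O(N)$ invariance, $\langle\phi_0\cdot\phi_r\rangle=(N/2)\,\mathrm{Re}\langle\mathcal O\rangle$. This proves Theorem 4. ∎

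In particular, the root mean square magnetization of a cross-section is $O(L^{-\eta/2})$ for every $\eta<\min(\eta_*,2)$. By the Cauchy–Schwarz inequality, the same holds for a box of any length along the flow.

## VII. Conclusion

For $v^2>2g$, the driven random field $O(N)$ model has a unique steady state, and its snapshot is exactly reversible along the flow. The snapshot approaches an equilibrium trajectory of the pure model with an error of order $v^{-2}$ per site. This replaces the neural network test of Ref. [6] by a bound on all Lipschitz classifiers, for every $N$ and $D$.

The reduction is asymptotic rather than exact. By Eq. (10) and ergodicity, a sufficiently long raw snapshot can be distinguished from a trajectory at temperature $\Delta^2/2v$, at any large finite $v$. The fluctuation-dissipation relation and the absence of long-range order in three dimensions nevertheless hold exactly at finite $v$.

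Two questions remain open. First, we obtain the BKT transition only when $v$ grows with $L$. At fixed $v$ and infinite volume, we prove an upper power-law bound but no lower one. Second, the simulations of Ref. [6], including its Ising counterexample, use spins of fixed length. This corresponds to $g=\infty$, which lies outside the range $v^2>2g$. There the steady state need not be unique, and Ref. [4] argues that multiple steady states can invalidate the reduction.

## Appendix A: Moment bounds

Suppose that a translation-invariant law satisfies Eq. (20) with $0\le\Theta\le m$. This includes $\pi$, for which $\Theta=1$. Test the identity against the vector field $|\phi_0|^k\phi_0$ at site $0$. The elastic contribution is nonnegative by Hölder's inequality and translation invariance. Hence

$$\frac g2\langle|\phi_0|^{k+4}-|\phi_0|^{k+2}\rangle\le Tm(N+k)\langle|\phi_0|^k\rangle,$$

and therefore

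$$\|\phi_0\|_k\le Ck^{1/4}.\tag{A1}$$

To prove Eq. (15), we need this only for the inlet $\pi$. Let $z$ solve $z'-\varepsilon z''+z=\xi$ with the data (5). By the maximum principle, its scalar Green function satisfies $0\le G\le1$ and $\int G(t,s)\,ds\le1$. Thus all moments of $z_i(t)$ are uniformly bounded.

The remainder $u=\phi-z$ has homogeneous boundary data and obeys

$$u'-\varepsilon u''=z-\nabla H(z+u).$$

Its moments are finite by Eq. (13). For even $k\ge4$, put $y(t)=\sum_i\langle|u_i(t)|^k\rangle$. Convexity gives

$$y'-\varepsilon y''\le k\sum_i\big\langle|u_i|^{k-2}u_i\cdot[z_i-\nabla_iH(z+u)]\big\rangle\le C_kL^d-y .$$

The last step is Young's inequality, in which the quartic potential supplies the dominant term $-c|u_i|^{k+2}$.

The boundary conditions give $y'(0)=(k/\varepsilon)y(0)$ and $y'(\ell)=0$. At a positive maximum of $y$, we therefore have $y'=0$ and $y''\le0$. Hence $y\le C_kL^d$.

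Translation invariance gives the bound on $\phi_i$, and Eq. (14) gives the bound on $\phi_i'$. The argument also applies when $p=0$. For a general inlet, it bounds the sum over sites.

## Appendix B: Loss of memory of the inlet

We use a gluing argument of the kind that proves uniqueness of one-dimensional Gibbs states [17]. Here constants may depend on $L$, $v$ and the inlet, but not on positions or on the channel length.

Choose $\omega$ so that $q=e^{-\omega/2\varepsilon}\le1/(2m)$. Divide the channel into a left part $t\le s$, a gap, and a right part $t\ge s+\omega$. Let $V_-$ and $V_+$ be the restrictions of $V$ to the left and right parts, with Green functions $\Gamma_\pm$.

Switching on $V$ in the gap changes $\log\mathcal D$ by at most $nm\int_{\rm gap}\|V\|\,dt$. This follows from $\delta\log\mathcal D=\int\mathrm{Tr}[\Gamma(t,t)\,\delta V(t)]\,dt$ and Eq. (12).

Across the gap, the free kernel factorizes as $\Gamma_0(t,t')=q\,\Gamma_0(t,s)\Gamma_0(s+\omega,t')$. Taking a Schur complement, we obtain

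$$\det[1+(V_-+V_+)\Gamma_0]=\det(1+V_-\Gamma_0)\,\det(1+V_+\Gamma_0)\,\det(1-q^2M_-M_+),$$

where $M_-=1-\Gamma_-(s,s)$ and $M_+=1-\Gamma_+(s+\omega,s+\omega)$. Since $\|M_\pm\|\le m$, the last factor lies between $(3/4)^n$ and $(5/4)^n$.

The density (16) is thus a product of a left factor, a right factor and a remainder. The remainder is bounded above and below whenever $J=(\phi,\phi')$ is bounded in the gap.

Under $Q$, the process $J$ is Markov with a positive Gaussian transition density. Its bridges between points of the ball $|J|\le R$ stay in a fixed larger ball with probability at least $1/2$. Let $E_R$ be the event that $|J|\le R$ throughout the gap. For events $A_-$ and $A_+$ in the left and right parts, it follows that

$$P(A_-\cap A_+)\ge c_R\,I_-(A_-)I_+(A_+),$$

$$P(A_-\cap A_+\cap E_R)\le C_R\,I_-(A_-)I_+(A_+).$$

Here $I_-$ integrates the left factor over $A_-\cap\{|J(s)|\le R\}$. Similarly, $I_+$ integrates the right factor over $A_+$ and over starting points $|J|\le R$. The quantity $I_+$ does not depend on anything upstream.

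Let $P'$ describe a second channel with the same outlet and with inlet $\pi$ at $t=-u$. Multiply the upper bounds for $P$ and $P'$. Then use the lower bound twice, once for $P(A_-\cap A_+)$ and once for the total mass of $P'$. This gives

$$P(A_-\cap E_R)\,P'(A_+\cap E_R)\le(C_R/c_R)^2\,P(A_-\cap A_+).$$

By Eqs. (14) and (15), $E_R$ has probability at least $1-\delta$ under both laws when $R$ is large. So, for functions $F_\pm$ of the two parts with values in $[0,1]$,

$$P(F_-F_+)\ge c_\delta\,\big(P(F_-)-\delta\big)_+\,\big(P'(F_+)-\delta\big).\tag{B1}$$

Take continuous local $F_\pm$ and let $\ell\to\infty$. Then average over $u$ in a growing interval. Equations (14) and (15) give tightness, so along a subsequence the averaged laws converge to a stationary law $\nu$. Thus Eq. (B1) holds with $P$ any half-line law and $P'=\nu$. It extends to measurable $F_\pm$ by approximation in $L^1$.

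Suppose that a tail event $A$ had $\nu(A)>0$ and $P(A)<1$. Take $F_+=1_A$ and a small $\delta$, and let $F_-$ approximate $1_{A^c}$ in $L^1(P)$ as $s\to\infty$. The left side of Eq. (B1) tends to zero while the right side stays positive, which is a contradiction.

Hence $\nu(A)>0$ implies $P(A)=1$. Applying this to $A$ and $A^c$ shows that $P(A)=\nu(A)\in\{0,1\}$ for every tail event. In particular, $\nu$ is ergodic. By the reverse martingale theorem, the total variation distance between $P$ and $\nu$, restricted to $t\ge u$, tends to zero. This proves Theorem 1(b).

## Appendix C: Estimates for the twist argument

*Proof of (i).* By Eq. (A1) and Hölder's inequality, the products in (i) and their gradients have fixed-order moments at most $e^{C\log^2R}$.

For locality we use the Combes–Thomas method [18]. Conjugate $\mathcal L$ by $e^{\lambda d_j}$, where $d_j$ is the lattice distance from $j$ to the support of $B_\mu$. This changes the symmetric part of $V$ by at most $4(\cosh\lambda-1)$. The proof of Eq. (12) uses only that symmetric part, so it still applies for small $\lambda$.

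For $s>0$, the block of $G(0,s)$ between the supports of $\nabla F$ and $\nabla B_\mu$ therefore has norm at most $Ce^{-cR^\theta}e^{-s/2\varepsilon}$. This proves (i).

*Proof of (ii).* Drop the index $\mu$ and define

$$w_j=\frac1{2\mathcal E}\sum_{i\sim j}(\psi_i-\psi_j)^2,\qquad W=\sum_jw_j|\phi_j|^2,\qquad Z=(W-\rho)_+ .$$

With $\nabla_\perp^2$ the lattice Laplacian, the weights satisfy

$$\sum_jw_j=1,\qquad \max_jw_j\le CR^{-2\theta},\qquad \sum_j|(\nabla_\perp^2w)_j|\le CR^{-\theta}.$$

The explicit form of $B$ gives $|D_\Omega B|\le\mathcal EW$ and $|\nabla B|^2\le8\mathcal EW$. Since $\|G(0,s)\|\le me^{-s/2\varepsilon}$ for $s>0$,

$$|S|\le\mathcal EW(0)+8m\mathcal E\int_0^\infty e^{-s/2\varepsilon}\,[W(0)+W(s)]\,ds .$$

Thus $|S|$ is at most $\mathcal E\rho(1+32m\varepsilon)$ plus a remainder whose $L^k$ norm is at most $C\|Z\|_k$.

To bound $Z$, test Eq. (20) against the vector field $Z^{k-1}w_j\phi_j$, with $k\ge3$. Jensen's inequality and $-\phi_j\cdot(\nabla_\perp^2\phi)_j\ge-\frac12(\nabla_\perp^2|\phi|^2)_j$ give

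$$\sum_jw_j\,\phi_j\cdot\nabla_jH\ge\frac g2(W^2-W)-e,\qquad e=\frac12\sum_j|(\nabla_\perp^2w)_j|\,|\phi_j|^2 .$$

The right side of Eq. (20) contributes at most

$$TNm\langle Z^{k-1}\rangle+2Tmk\,(\max_jw_j)\,\langle Z^{k-2}W\rangle .$$

By the definition of $\rho$, we have $\frac g2(W^2-W)-TNm\ge\frac g2ZW$ whenever $Z>0$. Hence

$$\frac g2\langle Z^kW\rangle\le\langle Z^{k-1}e\rangle+2Tmk\,(\max_jw_j)\,\langle Z^{k-2}W\rangle .$$

Since $W\ge1$ when $Z>0$, Hölder's inequality for the finite measure $W\,d\nu$ and Eq. (A1) yield

$$\|Z\|_k\le C\left[\|e\|_{2k}+(k\max_jw_j)^{1/2}\right]\le Ck^{1/2}R^{-\theta}.$$

Markov's inequality with $k=R^\theta$ now shows that $S>\sigma$ has negligible probability. This proves (ii).

## References

[1] A. E. Koshelev and V. M. Vinokur, Phys. Rev. Lett. **73**, 3580 (1994).

[2] T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **76**, 3408 (1996).

[3] T. Haga, arXiv:1504.06411; arXiv:1703.09486; arXiv:1704.03644.

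[4] T. Haga, *Dimensional reduction in driven disordered systems*, arXiv:1804.11059.

[5] G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979).

[6] T. Haga, *Machine learning analysis of dimensional reduction conjecture for nonequilibrium Berezinskii–Kosterlitz–Thouless transition in three dimensions*, arXiv:2311.07828.

[7] P. V. Danckwerts, Chem. Eng. Sci. **2**, 1 (1953).

[8] A. Mielke and M. Ortiz, ESAIM Control Optim. Calc. Var. **14**, 494 (2008).

[9] R. Ramer, J. Funct. Anal. **15**, 166 (1974); S. Kusuoka, J. Fac. Sci. Univ. Tokyo Sect. IA **29**, 567 (1982).

[10] D. Nualart and E. Pardoux, Stochastic Process. Appl. **39**, 1 (1991).

[11] G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).

[12] D. Wells, Ph.D. thesis, Indiana University (1977); F. Dunlop, J. Stat. Phys. **41**, 733 (1985); P. Dario and C. Garban, arXiv:2311.16546.

[13] D. van Engelenburg and M. Lis, arXiv:2110.09465, Theorem 1. The BKT phase was first established by J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

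[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[15] M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).

[16] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[17] J. Bricmont, J. L. Lebowitz, and C.-E. Pfister, J. Stat. Phys. **21**, 573 (1979).

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
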